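\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1}\par\noindent\ignorespaces}
\newcommand{\proofof}[1]{\bigskip\noindent\textbf{Proof of #1}\setcounter{step}{0}\par\medskip}

\begin{document}

\title{False Narratives with Many Policies:\\ Uniqueness and the Exact Range of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Eliaz, Galperti and Spiegler, political platforms mobilize social groups by attributing a public outcome to who holds power. Their main result gives a unique equilibrium when there are two policies, one of which always fails, and no narrative cuts across political camps. It bounds the frequency of the rational policy from below only by zero. We characterize equilibrium for any finite set of policies, any success probabilities, any family of tribal narratives and any monotone mobilization function. Apart from knife-edge ties, the distribution over policies and coalitions is unique. We then determine exactly which distributions over policies can arise. They are the solutions of a system of linear inequalities in which the narrative domain enters only through its width. For the original two-policy model we find the sharp lower bound on the frequency of the rational policy, which is exponentially small in the number of groups that oppose it.
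\end{abstract}

\section{Introduction}

A government that pursues a popular but ineffective policy can defend itself with a record that others have earned. It only needs to resemble successful governments in some visible respect, such as the groups it keeps out of office, and to claim that this resemblance is what matters. Each use of the claim worsens the record on which it rests. This paper asks how much bad policy a society can sustain in this way.

We work in the framework of Eliaz, Galperti and Spiegler (2022, 2025), henceforth EGS.\footnote{Numbered references and detailed comparisons are to the 2022 text.} There, platforms combine a policy, a ruling coalition and a causal narrative, and those that mobilize most strongly prevail. Their main result (Proposition 2) shows that equilibrium is essentially unique and that false narratives blame groups that are out of power. It also shows that the rational policy has a positive frequency, which is at most the ratio of its intrinsic support to that of the other policy.

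That result assumes two policies, one of which never succeeds. It also assumes that mobilization is linear and that every tribal narrative lies within the left, the center or the right. Even under these assumptions, it does not say how rare the rational policy can be. We remove the assumptions and answer this question.

First, we show that the equilibrium distribution over policies and coalitions remains unique, except at knife-edge ties, and we give a recursion that computes it. With many policies, a platform may feed on the record of another platform that is itself sustained by a false narrative. A rise in the frequency of one such platform can then help some of its rivals and hurt others. Uniqueness survives because policy-coalition pairs can be ranked by the belief they need in order to prevail, and each pair relies only on pairs that need a higher belief. The conclusion that narratives are exclusionary does not survive: it already fails with three policies.

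Second, we find every distribution over policies that can occur in equilibrium, given each policy's success probability and aggregate appeal. The relevant measure of fragmentation is the \textit{width} of the narrative domain, the largest number of feasible narratives none of which contains another. Width limits how many times the same good record can be used. We show that this limit, together with two elementary conditions, exhausts the restrictions that equilibrium places on policy. As the width $\omega$ grows, the worst-case frequency of the rational policy has exact order $\omega^{-D}$, where $D$ is the length of the longest chain of policies that can free-ride on one another.

Finally, we return to the exact setting of EGS and find the worst narrative domain for each society. If $m$ groups oppose the rational policy, the social taxonomies studied by EGS multiply the weight of these groups by at most $\max\{m-1,1\}$. We show that the largest possible multiplier is $\binom{m-1}{\lfloor (m-1)/2\rfloor}$. We also extend the dynamic foundation of EGS to many policies and obtain its rate of convergence.

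\section{A Model}

The model is that of EGS with more general primitives. We write $x^{+}=\max\{x,0\}$.

\topic{Policies, groups and regimes}
There is a finite set $A$ of at least two policies. Policy $a$ yields the good outcome $y=1$ with probability $q_a\in[0,1]$, which we call its \textit{quality}, and yields $y=0$ otherwise. Some policy has positive quality. There is a finite set $N$ of social groups. A non-empty set $N^a\subseteq N$ supports $a$, and the other groups oppose it. Every group supports some policy.

A \textit{regime} is a pair $z=(a,C)$ with $\varnothing\neq C\subseteq N^a$. Let $Z$ be the set of regimes, and write $q(z)=q_a$.\footnote{EGS exclude the coalition $N$. It is never admissible in the setting of their main result, and our arguments do not need to exclude it.}

\topic{Narratives and platforms}
The \textit{narrative domain} is an arbitrary family $\mathcal S$ of subsets of $N$ that contains the denialist narrative $\varnothing$. A narrative $S\in\mathcal S$ attributes the outcome to which members of $S$ hold power. It therefore partitions $Z$ into \textit{cells}
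\[
E_S(a,C)=\{(a',C')\in Z\mid C'\cap S=C\cap S\}.
\]
The \textit{true} narrative, which attributes the outcome to the policy, is also feasible.\footnote{EGS also allow narratives that mention the policy together with some groups. These always induce the same belief as the true narrative, so we identify them with it.} A \textit{platform} is a regime together with a feasible narrative.

Let $\sigma$ be a distribution over platforms, with marginals $\mu$ over regimes and $\pi$ over policies. The \textit{record} of a cell $E$ with $\mu(E)>0$ is
\[
\frac{\sum_{z\in E}\mu(z)q(z)}{\mu(E)}.
\]
The belief in $y=1$ induced by a platform $(z,S)$ with $S\in\mathcal S$ is the record of $E_S(z)$. The belief induced by $(z,true)$ is $q(z)$.

\topic{Mobilization}
A platform with regime $z$ and belief $\beta$ earns the payoff $M(z,\beta)$. We assume that $M(z,\cdot)$ is a continuous increasing bijection of $[0,\infty)$; its values for $\beta>1$ are only a notational convenience. We also assume that $M((a,C),\beta)$ is strictly increasing in $C$, with respect to inclusion, when $\beta>0$. A \textit{society} is a specification of all these primitives.

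A society is \textit{linear} if, as in EGS,
\[
M((a,C),\beta)=\beta F(a,C),\qquad F(a,C)=\sum_{i\in C}f_i(a),
\]
where $f_i(a)>0$ for $i\in N^a$ and $f_i(a)=0$ otherwise.

\topic{Equilibrium}
We use the solution concept of EGS.

\begin{definition}[Equilibrium]
An $\varepsilon$-equilibrium is a full-support distribution over platforms under which every platform with probability above $\varepsilon$ earns the highest payoff. An equilibrium is a limit of $\varepsilon$-equilibria as $\varepsilon\to0$.
\end{definition}

\topic{The rational policy and thresholds}
Let $U^*=\max_z M(z,q(z))>0$ be the highest payoff under correct beliefs. We assume throughout that only one policy attains it. This is the \textit{rational} policy $h$, and we write $z_0=(h,N^h)$. The assumption holds automatically in EGS, where $A=\{h,\ell\}$ and $q_\ell=0$. In general, $h$ need not have the highest quality.

The \textit{threshold} $\theta(z)>0$ of a regime is the belief it needs in order to earn $U^*$:
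\[
M(z,\theta(z))=U^*.
\]
In a linear society, $\theta(a,C)=U^*/F(a,C)$. Thresholds fall strictly as the coalition grows, and
\begin{equation}\label{gap}
\theta(z_0)=q_h,\qquad \theta(z)>q(z)\quad\text{for all }z\neq z_0.
\end{equation}
Write $\theta_a=\theta(a,N^a)$. The threshold of a cell is $\theta(E)=\min_{z\in E}\theta(z)$, and a regime that attains this minimum \textit{leads} the cell.

\section{A Three-Policy Society}\label{sec:example}

An example shows what changes when there are more than two policies. Add a compromise policy $c$ to $h$ and $\ell$, with $q_h=1$, $q_c=\frac12$ and $q_\ell=0$. There are three groups, and $\mathcal S=\{\varnothing,\{1\},\{2\}\}$. Mobilization is linear, and the non-zero potentials are
\[
f_1(h)=f_2(h)=1,\qquad f_1(c)=3,\qquad f_2(\ell)=2,\qquad f_3(\ell)=6.
\]
Thus $U^*=2$. We verify in the next section that the unique equilibrium is
\[
\begin{array}{ccccc}
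\sigma & policy & coalition & narrative & belief\\
1/8 & h & \{1,2\} & true & 1\\
2/8 & c & \{1\} & \{1\} & 2/3\\
1/8 & \ell & \{3\} & \{2\} & 1/3\\
4/8 & \ell & \{2,3\} & \varnothing & 1/4
\end{array}
\]

The second platform credits good outcomes to group 1 being \textit{in} power. This narrative pools its record with that of $h$ and separates it from that of $\ell$. The third platform scapegoats group 2, although that group \textit{supports} the rational policy. Its cell contains no episode of $h$, so all its credibility is borrowed from $c$. Neither pattern arises with two policies.

\section{General Societies}

Given non-negative weights $w$ on regimes, define the \textit{surplus} of a cell by
\[
\Gamma_w(E)=\sum_{z\in E}w(z)\,[q(z)-\theta(E)].
\]
A cell is \textit{tight} if its surplus is zero. A positive surplus would allow the cell's leader to earn more than $U^*$.

\begin{definition}[Balance]
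A distribution $\mu$ over regimes is balanced if
\begin{itemize}
\item[(B1)] $\Gamma_\mu(E)\le0$ for every cell $E$;
\item[(B2)] every $z\neq z_0$ in the support of $\mu$ leads a tight cell.
\end{itemize}
\end{definition}

Let $Z^+=\{z\mid\theta(z)<q_h\}$. A society has \textit{no ties} if regimes in $Z^+$ with different policies have different thresholds. This always holds with two policies, because no regime in $Z^+$ uses $h$. In linear societies with given sets $N^a$, it holds for almost every $f$.

When there are no ties, each cell with threshold below $q_h$ has a single leader, and we can define weights $w^*$ recursively. Set $w^*(z_0)=1$, and set $w^*=0$ outside $Z^+\cup\{z_0\}$. Then go through $Z^+$ in decreasing order of thresholds and set $w^*(z)=\Phi_z(w^*)$, where
\begin{equation}\label{rec}
\Phi_z(w)=\frac{1}{\theta(z)-q(z)}\ \max_{E\text{ led by }z}\Bigg[\sum_{z'\in E\setminus\{z\}}w(z')\,[q(z')-\theta(z)]\Bigg]^+ .
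\end{equation}
The maximum is taken to be zero if $z$ leads no cell.

\begin{proposition}\label{p1}
Every society has an equilibrium. Moreover:
\begin{itemize}
\item[$(i)$] Every equilibrium distribution over regimes is balanced. If there are no ties, this distribution is unique and proportional to $w^*$. In a linear society, with or without ties, every balanced distribution arises in some equilibrium.

\item[$(ii)$] In every equilibrium, $z_0$ has positive probability and is accompanied by the correct belief $q_h$. Every other regime in the support satisfies $q(z)<\theta(z)<q_h$.

\item[$(iii)$] Let $(a,C,S)$ be in the support of an equilibrium, with $a\neq h$. Then $S\in\mathcal S$ and $N^a\setminus C\subseteq S$. Call a policy \emph{better} if it is taken in this equilibrium and its quality exceeds $q_a$. Every group in $S\setminus C$ opposes some better policy, and every group in $S\cap C$ supports some better policy.
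\end{itemize}
\end{proposition}

All proofs are in the Appendix. Uniqueness concerns regimes, since several narratives may give a regime the same belief. EGS select among such narratives with a refinement, which we do not need.

Neither of the two conditions on ties can be dropped. Take a linear society with $\mathcal S=\{\varnothing\}$. If two policies of zero quality share the largest aggregate potential, which exceeds $F(h,N)$, then balance determines only the sum of their probabilities. If instead there are just two policies, with the same quality and aggregate potential, then both attain $U^*$ and any mixture of them can occur.

Part $(iii)$ explains why narratives are exclusionary in EGS. With two policies, the only better policy is $h$. Every excluded group in $S$ must then oppose $h$, and so the groups that support both policies are always in power. These are the only groups that can belong to $S\cap C$, and mentioning them has no effect on beliefs. This conclusion thus holds for any $q_\ell$, any domain and any mobilization function. A third policy overturns it, because a group can now support two policies and oppose another.

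To illustrate the recursion, return to Section \ref{sec:example}. The set $Z^+$ consists of $(c,\{1\})$, $(\ell,\{3\})$ and $(\ell,\{2,3\})$, with thresholds $\frac23$, $\frac13$ and $\frac14$. The first regime leads only the cell in which group 1 is in power, so its weight is $(1-\frac23)/(\frac23-\frac12)=2$. The second leads only the cell in which group 2 is out of power, so its weight is $2(\frac12-\frac13)/\frac13=1$. For the third, the maximum in (\ref{rec}) is attained only by the denialist cell, which gives $(\frac34+2\cdot\frac14-\frac14)/\frac14=4$.

\section{The Range of Equilibrium Policies}

We now ask how much damage false narratives can do. We first fix only aggregate data about policies. We then fix an entire two-policy society and vary only its narrative domain.

\subsection{Domains of a Given Width}

An \textit{antichain} is a family of sets none of which contains another. The \textit{width} of $\mathcal S$ is the size of its largest antichain.

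Fix the qualities and thresholds $(q_a,\theta_a)_{a\in A}$, where $\theta_h=q_h>0$ and $\theta_a>q_a$ for $a\neq h$. In a linear society, this amounts to fixing the qualities and, up to scale, the totals $F(a,N)$. Let $P=\{a\mid\theta_a<q_h\}$. In a linear society, these are the policies with more intrinsic support than $h$.

\begin{proposition}\label{p2}
Suppose that the thresholds $\theta_a$, $a\in P$, are distinct, and let $\omega\ge1$ be an integer. A distribution $\pi$ over policies arises in an equilibrium of some society with these data and a domain of width at most $\omega$ if and only if:
\begin{itemize}
\item[$(i)$] $\pi_h>0$, and $\pi_a=0$ for $a\notin P\cup\{h\}$;
\item[$(ii)$] $\sum_a\pi_aq_a\le\min_a\theta_a$;
\item[$(iii)$] for every $b\in P$,
\begin{equation}\label{width}
\sum_{a\in P:\ \theta_a\ge\theta_b}\pi_a(\theta_b-q_a)^+\ \le\ \omega\sum_{a\in A}\pi_a(q_a-\theta_b)^+,
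\end{equation}
with strict inequality if $\omega\ge2$.
\end{itemize}
Every such $\pi$ is the unique equilibrium distribution over policies in some linear society with these data and width at most $\omega$.
\end{proposition}

Distinct thresholds are used only to show that the inequalities must be strict. Without that assumption the conditions remain sufficient, and they remain necessary in their weak form.

Condition $(ii)$ extends the upper bound of EGS and has the same source: the denialist narrative must not outperform the truth. Condition $(iii)$ is a budget constraint. Its left-hand side is the shortfall below $\theta_b$ among governments that need a belief of at least $\theta_b$. This shortfall must be covered by governments whose quality exceeds $\theta_b$. Nested narratives draw on a common budget, but narratives that are not nested can each claim the same episode. Hence each good episode can be counted up to $\omega$ times. The main work in the proof is to show that no further restriction exists.

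The proposition yields a bound on the public outcome that does not depend on the number of policies.

\begin{corollary}\label{c1}
Consider a linear society whose domain has width at most $\omega$. Let $H=F(h,N)$ and $L=\max_aF(a,N)$. In every equilibrium,
\[
\frac{H}{H+\omega(L-H)}\ \le\ \frac{\Pr(y=1)}{q_h}\ \le\ \frac HL .
\]
Every value strictly between these bounds occurs in such a society with $A=\{h,\ell\}$ and $q_\ell=0$.
\end{corollary}

The rational policy can be much rarer than the good outcome. Call $h=a_0,a_1,\dots,a_d$ a \textit{free-riding chain} of length $d$ if $a_j\in P$ and $\theta_{a_j}<q_{a_{j-1}}$ for $j=1,\dots,d$. Along such a chain, each policy performs well enough to sustain the next. Let $D$ be the greatest length of a chain, and let $\underline\alpha(\omega)$ be the infimum of $\pi_h$ over the distributions in Proposition \ref{p2}.

\begin{corollary}\label{c2}
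There are $\gamma,\gamma'>0$, depending only on $(q_a,\theta_a)_{a\in A}$, such that for all $\omega\ge1$,
\[
\gamma\,\omega^{-D}\le\underline\alpha(\omega)\le\gamma'\omega^{-D}.
\]
\end{corollary}

With two policies $D\le1$, whereas $D=2$ in Section \ref{sec:example}. Policies of intermediate quality can therefore compound the effect of fragmentation.

\subsection{The Worst Domain for a Given Society}

Now adopt the setting of the main result in EGS. Mobilization is linear, $A=\{h,\ell\}$ and $q_\ell=0$. The left $N\setminus N^\ell$, the center $N^h\cap N^\ell$ and the right $R=N\setminus N^h$ are non-empty. Call a domain \textit{standard} if it satisfies their restrictions: it contains these three camps, and each of its members lies within one of them. Write
\[
m=|R|,\qquad H=F(h,N),\qquad L=F(\ell,N),\qquad K=\max\{H,F(\ell,N^h)\}.
\]
If $L\le H$, then $\pi_h=1$. We therefore assume $L>H$, in which case EGS show that $0<\pi_h\le H/L$.

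\begin{proposition}\label{p3}
The minimum of the equilibrium probability $\pi_h$ over all domains that contain $R$ is attained by a standard domain. It equals $H/(K+\Psi)$, where
\[
\Psi=\max_{\mathcal A}\sum_{T\in\mathcal A}\,[F(\ell,N^h\cup T)-K]^+
\]
and $\mathcal A$ ranges over antichains of subsets of $R$. Consequently, for every such domain,
\begin{equation}\label{sperner}
\pi_h\ \ge\ \frac{H}{K+\binom{m-1}{\lfloor(m-1)/2\rfloor}(L-K)} .
\end{equation}
Moreover:
\begin{itemize}
\item[$(i)$] If $F(\ell,N^h)\ge H$, the bound is attained for every $f$. It is attained by the domain that consists of $\varnothing$, the three camps, and all subsets of $R$ of size $\lfloor m/2\rfloor$.
\item[$(ii)$] If $F(\ell,N^h)<H$, the bound is the infimum of $\pi_h$ over standard domains and over all $f$ with the given values of $m$, $H$, $L$ and $F(\ell,N^h)$.
\end{itemize}
\end{proposition}

For social taxonomies with $F(\ell,N^h)>H$, Proposition 3 of EGS gives $\pi_h$ by a formula of the form (\ref{sperner}), with a coefficient of at most $\max\{m-1,1\}$ in place of the binomial. The binomial grows like $2^m/\sqrt{2\pi m}$. With ten right-wing groups it equals 126, while a taxonomy gives at most 9. EGS also show that the coefficient falls to one when all subsets of $R$ are feasible. Part $(i)$ locates the worst case between these specifications: any half of the right can be blamed, and no other proper part of it can.

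\section{A Dynamic Foundation}

EGS study the following process. Start from a full-support distribution $\sigma_1$. In period $t$, select any platform with the highest payoff under $\sigma_t$. Let $\sigma_{t+1}$ be the mixture that puts weight $1/(t+1)$ on this platform and weight $t/(t+1)$ on $\sigma_t$. Let $\mu_t$ be the marginal of $\sigma_t$ over regimes.

Their convergence proof uses the fact that an episode of $\ell$ cannot improve any record. This fails for policies of intermediate quality. The ordering by thresholds provides a substitute, and it also gives a rate.

\begin{proposition}\label{p4}
Consider a linear society with no ties, and let $\mu^*$ be its equilibrium distribution over regimes. For every $\sigma_1$ and every selection among the best platforms,
\[
\max_z|\mu_t(z)-\mu^*(z)|=O(1/t).
\]
This distance is never $o(1/t)$.
\end{proposition}

\section{Related Literature}

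The model, the equilibrium concept and the dynamic process are due to EGS. So are two ideas that we use. One is that the denialist narrative bounds performance from above. The other is that equilibrium can be computed recursively. Their algorithm orders sets of scapegoats by inclusion, and (\ref{rec}) generalizes it by ordering regimes by their thresholds. To our knowledge, the journal version (EGS, 2025) retains two policies, and its further results concern particular domains and conditions under which the upper bound is attained. We know of no earlier characterization for many policies, and of no earlier sharp lower bound over all domains.

Eliaz and Spiegler (2020) introduced competition among narratives that take the form of causal models, building on Spiegler (2016). Our cells play the role of the analogy classes in Jehiel (2005), with the difference that competition selects the partition. Levy, Razin and Young (2022) study recurring populism when one of two political camps holds a misspecified model. Other work selects narratives by statistical fit instead of mobilization; see Schwartzstein and Sunderam (2021) and Jin (2026). The binomial coefficient in (\ref{sperner}) comes from the theorem of Sperner (1928).

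\section{Conclusion}

Competition among false narratives yields a unique prediction well beyond the two-policy case. The form of the narratives is more sensitive to the setting: with a third policy, coalitions may claim credit for their own members and blame supporters of the rational policy. Given the aggregate data, the range of possible policies depends on the narrative domain through its width.

One question remains open. Proposition \ref{p2} lets the social groups vary together with the domain, while Proposition \ref{p3} holds them fixed but has two policies. We have not identified the worst domain for a fixed society with many policies.

\bigskip\bigskip
\noindent{\LARGE Appendix: Proofs}\bigskip

\noindent A regime or platform is \textit{active} if it has positive probability under the distribution being considered. We write $I=Z\setminus(Z^+\cup\{z_0\})$.

\proofof{Proposition \ref{p1}}

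\begin{step}
An equilibrium exists.
\end{step}

\begin{proof}
The argument is standard. For small $\varepsilon$, let $\Delta_\varepsilon$ be the set of distributions that give every platform probability at least $\varepsilon$. Payoffs are continuous on $\Delta_\varepsilon$. Map $\sigma$ to the set of elements of $\Delta_\varepsilon$ that maximize the expectation of the payoffs generated by $\sigma$. Kakutani's theorem gives a fixed point, which is an $\varepsilon$-equilibrium. Take a convergent subsequence as $\varepsilon\to0$.
\end{proof}

\begin{step}
In every equilibrium, (B1) holds and each active platform $(z,S)$ induces the belief $\theta(z)$. If $z\ne z_0$, then $S\in\mathcal S$, the cell $E_S(z)$ is tight, and $z$ leads it. In particular, $\mu$ is balanced.
\end{step}

\begin{proof}
Let $\sigma^k\to\sigma$ be $\varepsilon_k$-equilibria with $\varepsilon_k\to0$, and let $V_k$ be the highest payoff under $\sigma^k$. Since $(z_0,true)$ earns $U^*$, we have $V_k\ge U^*$. A platform that is active under $\sigma$ earns $V_k$ for all large $k$, and its belief converges to its belief under $\sigma$. Hence $V_k$ converges to some $V\ge U^*$, which all active platforms earn under $\sigma$.

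Take an active platform whose regime $z$ has the highest quality among active regimes. Its belief is at most $q(z)$, so $V\le M(z,q(z))\le U^*$. Thus $V=U^*$, and the belief of each active platform equals its threshold.

Consider a cell $E$ with $\mu(E)>0$. A leader of $E$, using a narrative that generates $E$, earns at most $V_k$ under $\sigma^k$. In the limit, the record of $E$ is therefore at most $\theta(E)$. Cells with $\mu(E)=0$ have zero surplus. This proves (B1).

Finally, let $(z,S)$ be active with $z\neq z_0$. Its belief is $\theta(z)>q(z)$, so $S\in\mathcal S$. The record of $E=E_S(z)$ equals $\theta(z)\ge\theta(E)$, and by (B1) it is at most $\theta(E)$. Hence $E$ is tight and $z$ leads it.
\end{proof}

\begin{step}
Every balanced $\mu$ satisfies $\mu(z_0)>0$ and $\mu(I)=0$. Parts $(ii)$ and $(iii)$ hold.
\end{step}

\begin{proof}
Let $z\neq z_0$ be active, and let $E$ be any tight cell that it leads. By (\ref{gap}), the term of $z$ in $\Gamma_\mu(E)$ is negative. So $E$ contains an active regime $z'$ with
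\begin{equation}\label{better}
q(z')>\theta(z)>q(z).
\end{equation}
An active regime of highest quality must therefore be $z_0$. Then (\ref{better}) gives $\theta(z)<q_h$. Together with Step 2, this proves the first claim and part $(ii)$.

Now let $(a,C,S)$ be active in an equilibrium, with $a\neq h$. If some $i\in N^a\setminus C$ were outside $S$, then $(a,C\cup\{i\})$ would lie in the same cell and have a lower threshold. This contradicts Step 2, so $N^a\setminus C\subseteq S$.

We prove the remaining claims by induction on decreasing quality. By (\ref{better}), there is an active regime $(a',C')$ with $q_{a'}>q_a$ and $C'\cap S=C\cap S$. Every $i\in S\cap C$ belongs to $C'$ and hence supports $a'$. Let $i\in S\setminus C$, so that $i\notin C'$. If $i$ opposes $a'$, we are done. Otherwise $i\in N^{a'}\setminus C'$, which implies $a'\neq h$ by part $(ii)$. By the preceding paragraph, $i\in S'\setminus C'$ for an active platform $(a',C',S')$. By induction, $i$ opposes an equilibrium policy whose quality exceeds $q_{a'}$.
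\end{proof}

\begin{step}
Suppose that $\mu$ is balanced and that every active $z\neq z_0$ is the only leader of some tight cell. Then no other distribution is balanced.
\end{step}

\begin{proof}
Let $\mu'\neq\mu$ be balanced, and put $w=\mu/\mu(z_0)$ and $w'=\mu'/\mu'(z_0)$. Let $\tau$ be the highest threshold of a regime at which $w$ and $w'$ differ. They do not differ at $z_0$.

Suppose that $w'(z)<w(z)$ for some $z$ with threshold $\tau$. Then $z$ is the only leader of a cell $E$ that is tight under $w$. The two vectors agree on the rest of $E$. Hence
\[
\Gamma_{w'}(E)=[w(z)-w'(z)]\,[\tau-q(z)]>0,
\]
which contradicts (B1).

Thus $w'\ge w$ at all regimes with threshold $\tau$, with strict inequality at some $z$. By (B2), $z$ leads a cell $E$ that is tight under $w'$. Then
\[
\Gamma_w(E)=\sum_{z'\in E:\ \theta(z')=\tau}[w'(z')-w(z')]\,[\tau-q(z')]>0,
\]
which again contradicts (B1).
\end{proof}

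\begin{step}
If there are no ties, the equilibrium distribution over regimes is unique and proportional to $w^*$.
\end{step}

\begin{proof}
Among the regimes in $E_S(a,C)$ that use policy $a$, the coalition $(C\cap S)\cup(N^a\setminus S)$ contains all others. So a cell has at most one leader for each policy. With no ties, a cell with threshold below $q_h$ therefore has exactly one leader. For $z\in Z^+$, the function $\Phi_z$ then depends only on regimes with strictly higher thresholds, and $w^*$ is well defined.

Let $\mu$ be balanced and $w=\mu/\mu(z_0)$. By Step 3, $w=w^*$ outside $Z^+$. For $z\in Z^+$, (B1) gives $w(z)\ge\Phi_z(w)\ge0$, and (B2) gives $w(z)=\Phi_z(w)$ when $w(z)>0$. Hence $w(z)=\Phi_z(w)$ in all cases, and $w=w^*$ by induction.
\end{proof}

\begin{step}
In a linear society, every balanced $\mu$ arises in some equilibrium.
\end{step}

\begin{proof}
Let $w=\mu/\mu(z_0)$. We construct strictly positive weights $w_\delta$ that converge to $w$ as $\delta\to0$.

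Working in decreasing order of thresholds, choose $v(z)>0$ for $z\in I$ so that
\[
v(z)[\theta(z)-q(z)]\ge\sum_{z'\in I:\ \theta(z')>\theta(z)}v(z').
\]
Set $w_\delta=\delta v$ on $I$ and $w_\delta(z_0)=1$. This determines the record of every cell with threshold at least $q_h$. If such a cell has a leader in $I$, the choice of $v$ makes its surplus non-positive. Otherwise its only leader is $z_0$, and its record tends to $q_h$.

Let $\lambda_\delta U^*$ be the highest payoff among platforms that use one of these cells or the true narrative. Then $\lambda_\delta\ge1$ and $\lambda_\delta\to1$. By linearity, the leaders of a cell earn the most in that cell. So $\lambda_\delta U^*$ is earned by a platform with regime $z_0$.

Next, go through the threshold values $\tau<q_h$ in decreasing order. Let $Z_\tau$ be the set of regimes with threshold $\tau$. Suppose that $w_\delta$ has been defined at higher thresholds and converges to $w$ there. Consider vectors $x$ on $Z_\tau$ such that, for every cell with $\theta(E)=\tau$,
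\begin{equation}\label{perturb}
\sum_{z\in E\cap Z_\tau}x(z)[\lambda_\delta\tau-q(z)]\ \ge\sum_{z\in E\setminus Z_\tau}w_\delta(z)[q(z)-\lambda_\delta\tau].
\end{equation}
This says that the leaders of $E$ earn at most $\lambda_\delta U^*$. The coefficients on the left are positive and bounded away from zero. By (B1), there are $\eta_\delta\ge\delta$ with $\eta_\delta\to0$ such that $x=w+\eta_\delta$ satisfies all these constraints. Among the solutions with $\delta\le x\le w+\eta_\delta$, choose one with the smallest sum, and let it define $w_\delta$ on $Z_\tau$. Each coordinate then either equals $\delta$ or appears in a binding constraint (\ref{perturb}).

Any limit point $x$ of these solutions satisfies $x\le w$ and the limits of the constraints. If $x(z)<w(z)$, the limiting constraint would fail for the tight cell that (B2) provides for $z$. Hence $w_\delta\to w$ on $Z_\tau$, and the induction continues.

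Under $w_\delta$, no platform earns more than $\lambda_\delta U^*$. Every regime either earns this payoff with some narrative or has weight $O(\delta)$. Give a share $1-\delta$ of each regime's weight to one of its best narratives, spread the rest evenly over all narratives, and normalize. The result is an $\varepsilon$-equilibrium with $\varepsilon=O(\delta)$. Any limit point is an equilibrium with marginal $\mu$.
\end{proof}

\proofof{Proposition \ref{p2}}

\begin{step}
The conditions are necessary.
\end{step}

\begin{proof}
Condition $(i)$ follows from Proposition \ref{p1}$(ii)$. Condition $(ii)$ is (B1) for the denialist cell $Z$.

Fix $b\in P$ and put $\tau=\theta_b$. For each active regime whose policy $a\in P$ satisfies $\theta_a\ge\tau$, choose a tight cell that it leads. All chosen cells have thresholds of at least $\tau$. Let $\mathcal M$ be the set of chosen cells that are maximal under inclusion, and let $\kappa(z)$ be the number of members of $\mathcal M$ that contain $z$. Each regime for which we chose a cell has $\kappa(z)\ge1$.

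If $S\subseteq S'$, then $E_{S'}(z)\subseteq E_S(z)$. The members of $\mathcal M$ that contain $z$ therefore come from an antichain of narratives, and $\kappa(z)\le\omega$. Tightness gives
\begin{equation}\label{count}
\sum_z\kappa(z)\mu(z)[q(z)-\tau]=\sum_{E\in\mathcal M}\mu(E)[\theta(E)-\tau]\ge0 .
\end{equation}
Consequently,
\begin{align*}
\sum_{a\in P:\ \theta_a\ge\tau}\pi_a(\tau-q_a)^+
&\le\sum_z\kappa(z)\mu(z)(\tau-q(z))^+\\
&\le\sum_z\kappa(z)\mu(z)(q(z)-\tau)^+\\
&\le\omega\sum_a\pi_a(q_a-\tau)^+ .
\end{align*}

Suppose that $\omega\ge2$ and all three inequalities are equalities. The third forces $\kappa(z_0)=\omega$, so $\mathcal M$ has at least two members. By (\ref{count}), the second forces $\theta(E)=\tau$ for every $E\in\mathcal M$. Each such $E$ was chosen for an active regime $(a,C)$, and $\tau=\theta(a,C)\ge\theta_a\ge\tau$. Since the thresholds in $P$ are distinct, this regime is $(b,N^b)$. Thus $(b,N^b)$ is active and $\kappa(b,N^b)\ge2$. As $\tau>q_b$, the first inequality is strict, a contradiction.
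\end{proof}

For sufficiency, let $\pi$ satisfy $(i)$--$(iii)$. Label the policies in its support other than $h$ as $1,\dots,k$, with $\theta_1\ge\dots\ge\theta_k$. We allow $k=0$. We first find the belief at which each policy will govern, and then build a society that produces these beliefs.

\begin{step}
There are numbers $q_h>\tau_1>\dots>\tau_k$ such that $\tau_b\ge\theta_b$, strictly if $\omega\ge2$, and
\begin{equation}\label{root}
\sum_{a\in A}\pi_a(q_a-\tau_b)^+=\frac1\omega\sum_{a=1}^b\pi_a(\tau_b-q_a)^+ .
\end{equation}
\end{step}

\begin{proof}
Let $G_b(\tau)$ be the left-hand side minus the right-hand side, with $\tau$ in place of $\tau_b$. Since $\pi_h>0$, this continuous function is strictly decreasing on $[0,q_h]$. We have $G_b(q_h)<0$, because $q_a<q_h$ for $a=1,\dots,k$. By (\ref{width}), $G_b(\theta_b)\ge0$, strictly if $\omega\ge2$. Let $\tau_b$ be the root of $G_b$ in $[\theta_b,q_h)$. For $b\ge2$,
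\[
G_{b-1}(\tau_b)=\pi_b(\tau_b-q_b)/\omega>0,
\]
so $\tau_{b-1}>\tau_b$.
\end{proof}

Since $q_a<\theta_a\le\tau_a$, Step 2 implies
\begin{equation}\label{order}
q_a<\tau_b\quad\text{whenever }a\ge b.
\end{equation}

\noindent\textbf{The society.} The groups are $s$, $r_0,\dots,r_k$, and $g_{a,j}$ for $1\le a\le k$ and $1\le j\le\omega$. For a small $\eta>0$, define the potentials as follows.
\begin{itemize}
\item Policy $h$ is supported by $r_0,\dots,r_k$, which share the total $1/q_h$ equally.
\item For policy $a\in\{1,\dots,k\}$, the groups $r_a,\dots,r_k$ share the total $1/\tau_a-\eta$ equally. Each $g_{a,j}$ has potential $\eta$, and
\[
f_s(a)=1/\theta_a-1/\tau_a-(\omega-1)\eta .
\]
\item Any other policy $a$ is supported only by $s$, with $f_s(a)=1/\theta_a$.
\end{itemize}
All remaining potentials are zero. By Step 2, $f_s(a)\ge0$ for small $\eta$. If $s$ supports no policy, delete it throughout. We have $F(a,N)=1/\theta_a$ for every $a$. Hence $U^*=1$, and the society has the required data.

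A regime with policy $a\in\{1,\dots,k\}$ that excludes $s$ has a threshold of at least
\[
\tau_a'=[1/\tau_a+(\omega-1)\eta]^{-1}.
\]
These numbers decrease in $a$. Take $\eta$ small enough that
\begin{equation}\label{small}
\tau_a'>\tau_b\ \text{ whenever }a<b,\qquad \tau_b'>q_a\ \text{ whenever }\tau_b>q_a .
\end{equation}
The domain consists of $\varnothing$ and, for $1\le b\le k$ and $1\le j\le\omega$, the narratives
\[
S_{b,j}=\{s,r_b,\dots,r_k\}\cup\{g_{a,j'}\mid j'\neq j,\ q_a<\tau_b\}.
\]
For each $j$, these sets shrink as $b$ grows. The domain is thus a union of $\omega$ chains, so its width is at most $\omega$.

Let $z_{a,j}=(a,\{r_a,\dots,r_k,g_{a,j}\})$, whose threshold is $\tau_a$. Define $\mu(z_0)=\pi_h$ and $\mu(z_{a,j})=\pi_a/\omega$. The marginal of $\mu$ over policies is $\pi$.

\begin{step}
The cell of $S_{b,j}$ that contains $z_0$ is tight, and $z_{b,j}$ is its only leader.
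\end{step}

\begin{proof}
The regime $z_{a,j'}$ belongs to this cell $E$ exactly when $a\le b$ and either $j'=j$ or $q_a\ge\tau_b$. In particular, $z_{b,j}\in E$.

Every regime in $E$ includes $r_b$ and excludes $s$, so its policy is in $\{h,1,\dots,b\}$. Regimes with policy $h$ have thresholds of at least $q_h>\tau_b$. Those with a policy $a<b$ have thresholds of at least $\tau_a'>\tau_b$. Those with policy $b$ exclude $g_{b,j'}$ for all $j'\neq j$, by (\ref{order}), so their coalitions are contained in that of $z_{b,j}$. Hence $z_{b,j}$ is the only leader, and $\theta(E)=\tau_b$.

If $q_a\ge\tau_b$, then $a<b$ by (\ref{order}), and $E$ contains all $\omega$ regimes $z_{a,j'}$. For each other $a\le b$, it contains exactly one of them. Therefore $\Gamma_\mu(E)$ is the difference between the two sides of (\ref{root}), which is zero.
\end{proof}

\begin{step}
Every other cell has non-positive surplus.
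\end{step}

\begin{proof}
For the denialist cell, this is condition $(ii)$. Let $E$ be a cell of $S_{b,j}$ with $\mu(E)>0$ and $z_0\notin E$. No active regime includes $s$, so no regime in $E$ does.

Suppose that $r_b$ is in power in $E$. Then all policies in $E$ belong to $\{h,1,\dots,b\}$, and $\theta(E)\ge\tau_b'$. An active regime $z_{a,j'}\in E$ has $a\le b$ and lies outside the cell of Step 3, so $q_a<\tau_b$. By (\ref{small}), $q_a<\theta(E)$. The surplus is therefore negative.

Suppose instead that $r_b$ is out of power in $E$. Let $a>b$ be the smallest index such that $r_a$ is in power; it is the same throughout $E$. Every active regime in $E$ has policy $a$. Every regime in $E$ has a policy in $\{h,1,\dots,a\}$, so $\theta(E)\ge\theta_a>q_a$. The surplus is again negative.
\end{proof}

By Steps 3 and 4, $\mu$ is balanced and satisfies the hypothesis of Step 4 in the proof of Proposition \ref{p1}. It is thus the only balanced distribution. An equilibrium exists and its marginal is balanced, so every equilibrium has marginal $\mu$. This proves the proposition.

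\proofof{Corollary \ref{c1}}

\noindent If $L=H$, then $P$ is empty and $\pi_h=1$. Otherwise let $\tau=\min_a\theta_a=q_hH/L$. The upper bound is condition $(ii)$ of Proposition \ref{p2}. For the lower bound, define
\[
\phi(x)=\omega(x-\tau)^+-(\tau-x)^+ .
\]
The weak form of (\ref{width}), which does not require distinct thresholds, gives $\sum_a\pi_a\phi(q_a)\ge0$. The function $\phi$ is convex, and all equilibrium policies have qualities in $[0,q_h]$. Bounding $\phi$ by its chord on this interval yields
\[
0\le-\tau+\frac{\Pr(y=1)}{q_h}\,[\tau+\omega(q_h-\tau)],
\]
which is the lower bound. When $A=\{h,\ell\}$ and $q_\ell=0$, we have $\Pr(y=1)/q_h=\pi_h$. Every $\pi_h$ strictly between the bounds then satisfies the conditions of Proposition \ref{p2}.

\proofof{Corollary \ref{c2}}

\noindent If $P$ is empty, then $D=0$ and $\pi_h=1$. Assume that $P$ is non-empty. For $b\in P\cup\{h\}$, let $d(b)$ be the greatest length of a free-riding chain that ends at $b$. It is finite because quality falls strictly along a chain. For $b\in P$, (\ref{width}) implies
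\[
\pi_b(\theta_b-q_b)\le\omega\sum_{a\in P\cup\{h\}:\ q_a>\theta_b}\pi_a .
\]
Every $a$ in this sum has $d(a)<d(b)$. By induction, $\pi_b/\pi_h=O(\omega^{d(b)})$. Summing over $b$ gives $1/\pi_h=O(\omega^D)$.

For the other bound, take a chain $a_0,\dots,a_D$. We may replace its last member by the policy with the lowest threshold. Let $\delta=\frac13\min_j(q_{a_{j-1}}-\theta_{a_j})$, and suppose that $\delta\omega\ge2$. Give $a_j$ the weight $(\delta\omega)^j$, and give all other policies zero weight.

For $b\in P$, let $J$ be the largest $j$ with $\theta_{a_j}\ge\theta_b$. If $J=0$, the left-hand side of (\ref{width}) is zero and the right-hand side is positive. If $J\ge1$, the left-hand side is at most $2(\delta\omega)^J$. The term of $a_{J-1}$ alone contributes at least $3(\delta\omega)^J$ to the right-hand side. So (\ref{width}) holds strictly, and it continues to hold after the weights are normalized. As $\omega\to\infty$, average quality tends to $q_{a_D}<\theta_{a_D}=\min_a\theta_a$, so condition $(ii)$ holds for large $\omega$. For these $\omega$ we obtain $\underline\alpha(\omega)\le(\delta\omega)^{-D}$. Enlarging $\gamma'$ covers the finitely many remaining values.

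\proofof{Proposition \ref{p3}}

\noindent For $T\subseteq R$, let $z_T=(\ell,(N^h\cap N^\ell)\cup T)$. Its threshold is $q_hH/F(\ell,N^h\cup T)$. Given an equilibrium, put $v(T)=H\mu(z_T)/\mu(z_0)$.

\begin{step}
We have $H/\pi_h=H+\sum_Tv(T)$. If $R\setminus T\in\mathcal S$, then
\begin{equation}\label{down}
H+\sum_{T'\subseteq T}v(T')\ \ge\ F(\ell,N^h\cup T).
\end{equation}
If $v(T)>0$, then (\ref{down}) holds with equality and $S\cap R=R\setminus T$ for some $S\in\mathcal S$.
\end{step}

\begin{proof}
Let $(\ell,C,S)$ be active. By Proposition \ref{p1}$(iii)$,
\[
N^\ell\setminus C\subseteq S\setminus C\subseteq R,\qquad S\cap C\subseteq N^h\cap N^\ell .
\]
Hence $(\ell,C)=z_T$ for some $T$, which gives the first claim. Moreover, $S$ consists of $R\setminus T$ and possibly some center groups.

For any narrative of this form, the cell of $z_T$ contains $z_0$, and it contains $z_{T'}$ exactly when $T'\subseteq T$. Its record is therefore $q_hH/[H+\sum_{T'\subseteq T}v(T')]$. By (B1), this is at most $\theta(z_T)$ if the narrative is feasible. It equals $\theta(z_T)$ if the platform is active.
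\end{proof}

\begin{step}
The minimum of $\pi_h$ is $H/(K+\Psi)$, and a standard domain attains it.
\end{step}

\begin{proof}
Since $R\in\mathcal S$, Step 1 with $T=\varnothing$ gives $H+v(\varnothing)=K$. Let $\mathcal A$ be the antichain of maximal sets among the non-empty $T$ with $v(T)>0$. Every such $T$ is contained in a member of $\mathcal A$. By the equality case of (\ref{down}),
\[
\frac{H}{\pi_h}=K+\sum_{T\neq\varnothing}v(T)\le K+\sum_{T\in\mathcal A}[F(\ell,N^h\cup T)-K]\le K+\Psi .
\]

Conversely, let $\mathcal A$ attain $\Psi$, and discard its members that contribute zero. In particular, $\varnothing\notin\mathcal A$. Consider the standard domain that consists of $\varnothing$, the three camps, and the sets $R\setminus T$ for $T\in\mathcal A$. By Step 1, $v$ vanishes outside $\mathcal A\cup\{\varnothing,R\}$. For $T\in\mathcal A$, inequality (\ref{down}) thus reads $K+v(T)\ge F(\ell,N^h\cup T)$. Summing the resulting bounds on $v(T)$ gives $H/\pi_h\ge K+\Psi$.
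\end{proof}

\begin{step}
Inequality (\ref{sperner}) and parts $(i)$ and $(ii)$ hold.
\end{step}

\begin{proof}
Sperner's theorem states that an antichain of subsets of an $n$-element set has at most $\binom{n}{\lfloor n/2\rfloor}$ members. Let $\rho=\binom{m-1}{\lfloor(m-1)/2\rfloor}$. In an antichain $\mathcal A$ of subsets of $R$, the sets that contain $i$ remain an antichain when $i$ is deleted. So at most $\rho$ of them contain $i$, and
\begin{equation}\label{deg}
\sum_{T\in\mathcal A}F(\ell,T)\le\rho\,F(\ell,R).
\end{equation}
Equality holds when $\mathcal A$ consists of all sets of size $\lceil m/2\rceil$.

The convex function $x\mapsto[F(\ell,N^h)+x-K]^+$ equals zero at $x=0$ and equals $L-K$ at $x=F(\ell,R)$. Hence
\begin{equation}\label{chord}
[F(\ell,N^h\cup T)-K]^+\le(L-K)\frac{F(\ell,T)}{F(\ell,R)} .
\end{equation}
Combining (\ref{deg}) and (\ref{chord}) gives $\Psi\le\rho(L-K)$, which proves (\ref{sperner}).

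If $F(\ell,N^h)\ge H$, then (\ref{chord}) is an equality. The sets of size $\lceil m/2\rceil$ then attain $\rho(L-K)$, and Step 2 gives part $(i)$. For part $(ii)$, hold $F(\ell,R)$ fixed and let the share of one group $i\in R$ tend to one. Each of the $\rho$ sets of size $\lceil m/2\rceil$ that contain $i$ contributes an amount that tends to $L-K$. Thus $\Psi\to\rho(L-K)$.
\end{proof}

\proofof{Proposition \ref{p4}}

\noindent Let $n_t=t\mu_t$ and $\nu_t=n_t(z_0)$. In each period, the coordinate of the selected regime rises by one and the others do not change. In particular, $\nu_t$ is non-decreasing and $\nu_t\ge\nu_1>0$. The constants below may depend on the society and on $\sigma_1$.

The selected platform earns at least $U^*$. If its narrative is in $\mathcal S$, linearity implies that its regime leads the corresponding cell. So whenever $z\neq z_0$ is selected,
\begin{equation}\label{selected}
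\Gamma_{n_t}(E)\ge0\quad\text{for some cell }E\text{ led by }z.
\end{equation}

\begin{step}
For $z\in I$, $n_t(z)$ is bounded.
\end{step}

\begin{proof}
When $z$ is selected, (\ref{gap}) and (\ref{selected}) give
\[
n_t(z)[\theta(z)-q(z)]\le\sum_{z':\ \theta(z')>\theta(z)}n_t(z').
\]
All regimes in this sum belong to $I$. By induction on decreasing thresholds, the sum is bounded. So $n_t(z)$ rises only when it is below a constant.
\end{proof}

\begin{step}
In periods when $z_0$ is selected, every cell $E$ has a record of at most $\theta(E)+O(1/\nu_t)$.
\end{step}

\begin{proof}
The selected platform uses either the true narrative or a cell led by $z_0$. Such a cell is contained in $I\cup\{z_0\}$. By Step 1, the belief is at most $q_h+O(1/\nu_t)$. Thus no platform earns more than $U^*+O(1/\nu_t)$. Apply this bound to a leader of $E$.
\end{proof}

\begin{step}
For every $z$, $n_t(z)=w^*(z)\nu_t+O(1)$.
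\end{step}

\begin{proof}
This holds on $I\cup\{z_0\}$ by Step 1. Take $z\in Z^+$, and suppose that it holds at all higher thresholds. The function $\Phi_z$ depends only on those coordinates, and it is Lipschitz and positively homogeneous. Hence
\[
\Phi_z(n_t)=w^*(z)\nu_t+O(1).
\]
Let $e_t=n_t(z)-w^*(z)\nu_t$. This quantity rises only when $z$ is selected, and then by one. In those periods (\ref{selected}) gives $n_t(z)\le\Phi_z(n_t)$. So $e_t$ is bounded above.

It follows that $n_t(E)=O(\nu_t)$ for every cell $E$ led by $z$. By Step 2, in periods when $z_0$ is selected, the surpluses $\Gamma_{n_t}(E)$ of these cells are bounded above by a constant. In those periods, therefore, $n_t(z)\ge\Phi_z(n_t)-O(1)$. The quantity $e_t$ can fall only in those periods, and then by $w^*(z)$. So it is also bounded below.
\end{proof}

Summing over regimes gives $t=\nu_t\sum_zw^*(z)+O(1)$. Hence $n_t=t\mu^*+O(1)$, which is the claimed rate.

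Finally, $n_t-t\mu^*$ cannot tend to zero. If $\mu^*$ is not a point mass, each increment of this sequence is a unit vector minus $\mu^*$, and so the increments are bounded away from zero. If $\mu^*$ is the point mass on $z_0$, then $n_t(z)\ge\mu_1(z)>0$ for every $z\neq z_0$.

\end{document}
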